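\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm-profile}{Theorem~\ref{thm:profile}}
\newtheorem*{thm-constant}{Theorem~\ref{thm:constant}}
\newtheorem*{thm-folner}{Theorem~\ref{thm:folner}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fol}{\text{\rm F\o l}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Isoperimetric profiles of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
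\maketitle

\begin{abstract}
We compare all the Cayley graphs of the fundamental group of a closed hyperbolic surface.
We prove that, for every volume, the smallest edge boundary occurs for the standard generators.
This determines the uniform isoperimetric constant of the group, which is $4\sqrt{g(g-1)}$ for the orientable surface of genus $g$, and the generating sets which realize it.
We also obtain the exact uniform F\o lner constant.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed connected surface of negative Euler characteristic, orientable or not, and let $\Gamma$ be its fundamental group. We put $k=2-\chi(\Sigma)\geq 3$. This is the least number of generators of $\Gamma$, and $k=2g$ if $\Sigma$ is orientable of genus $g$.

Every finite generating set $S$ of $\Gamma$ gives a Cayley graph $X_S$. For a finite subset $A$ of $\Gamma$, let $\partial_SA$ be the set of edges of $X_S$ with exactly one end in $A$. The isoperimetric profile and the isoperimetric constant of $S$ are
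$$I_S(n)=\min_{|A|=n}|\partial_SA|,\qquad h(S)=\inf_{n\geq 1}\frac{I_S(n)}{n}.$$
The constant $h(S)$ is positive because $\Gamma$ is not amenable, but its value depends on $S$. An invariant of the group is obtained by setting $h(\Gamma)=\inf_S h(S)$. This is the uniform isoperimetric constant studied by Lyons, Pichot and Vassout \cite{LPV}. Counting boundary vertices instead of edges leads to the uniform F\o lner constant $\Fol(\Gamma)$ of Arzhantseva, Burillo, Lustig, Reeves, Short and Ventura \cite{ABL}, whose definition is recalled in Section~\ref{sec:folner}. Both invariants are known for free groups: in rank $m$ they are $2m-2$ and $\frac{2m-2}{2m-1}$.

The best understood generating sets of $\Gamma$ come from gluing the sides of a $2k$-gon in pairs, all corners being sent to one point. We call them geometric (Definition~\ref{def:geometric}), and the standard generators are an example. They all have the same Cayley graph: the $1$-skeleton of the regular tiling of the hyperbolic plane $\Hyp^2$ by $2k$-gons, with $2k$ tiles at each vertex. We write $I_0$ for the profile of this graph. The isoperimetric constants of regular tilings were computed by H\"aggstr\"om, Jonasson and Lyons \cite{HJL} and by Higuchi and Shirai \cite{HS}. In our case their formula reads as follows.

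\begin{prop}[\cite{HJL,HS}]\label{prop:tiling}
We have $\displaystyle\inf_{n\geq1} I_0(n)/n=2\sqrt{k(k-2)}$.
\end{prop}

In the other direction, $h(\Gamma)\geq 2k-4$. This holds because every generating set contains $k-1$ elements which generate a free group of rank $k-1$, an argument used in \cite{Harpe,ABL}. It is also a case of the inequality $h(\Gamma)\geq2\beta_1^{(2)}(\Gamma)$ of \cite{LPV}. Thus
$$2k-4\leq h(\Gamma)\leq 2\sqrt{k(k-2)}.$$
In genus $2$, for instance, the constant lies between $4$ and $4\sqrt2$. As far as we know, neither $h(\Gamma)$ nor $\Fol(\Gamma)$ had been determined for any $\Sigma$. The problem is the isoperimetric counterpart of the problem of minimal growth of surface groups, see \cite{GH,Harpe}.

\medskip

We address the following question:
{\em can a change of generators produce a set with smaller boundary than is possible in the regular tiling?}

\medskip

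Sharp comparisons with regular tilings are available among planar graphs \cite{Oh}. They rest on Euler's formula and on duality, and $X_S$ need not be planar. Even when $S$ has only $k$ elements, the defining relator can be arbitrarily long, and its translates can have long overlaps. The answer is nevertheless negative, at every volume:

\begin{thm-profile}
For every finite generating set $S$ of $\Gamma$ and every $n\geq1$, we have $I_S(n)\geq I_0(n)$.
\end{thm-profile}

At the level of constants, the geometric generating sets are separated from all the others by a gap:

\begin{thm-constant}
We have $h(\Gamma)=2\sqrt{k(k-2)}$, and this value is realized exactly by the geometric generating sets. Every other finite generating set $S$ satisfies
$$h(S)\geq 2k-2-\frac{1}{k-1}>h(\Gamma).$$
\end{thm-constant}

The vertex version follows:

\begin{thm-folner}
We have $\displaystyle\Fol(\Gamma)=\frac{2\sqrt{k(k-2)}}{1+2\sqrt{k(k-2)}}$, and this value is realized by the geometric generating sets.
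\end{thm-folner}

The proof bounds the number of independent cycles that a finite set can carry. One reduces to the case $|S|=k$, where $\Gamma$ has a one-relator presentation. The edges labelled $s$ in a cycle then form a left multiple, in the group algebra, of the Fox derivative $f_s$ of the relator. If the support of $f_s$ lies in a coset of a cyclic group, the edges can be counted as in a tree. If it does not, we show that $c$ independent cycles need at least $2c$ edges labelled $s$ (Proposition~\ref{prop:bent}). This last estimate replaces planarity. It is related to Kemperman's inequality for product sets \cite{Kem} and to its linear versions \cite{EL}. Its proof uses top parts with respect to homomorphisms to $\Z$, a device which goes back to Higman \cite{Hig}.

We have not determined the second smallest value of $h(S)$. It would also be interesting to decide whether, among the generating sets with $k$ elements, the geometric ones maximize the spectral radius of the simple random walk.

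\medskip

Here is the plan of the article. Section~\ref{sec:cayley} collects what we need on Cayley graphs and on subgroups of $\Gamma$. Section~\ref{sec:cycles} describes cycles in terms of the group algebra. The estimate on supports is proved in Section~\ref{sec:supports}. Theorem~\ref{thm:profile} is derived from it in Section~\ref{sec:profile}, and the two uniform constants are computed in Section~\ref{sec:constants}. Two standard facts about surfaces are proved in an appendix.

\section{Cayley graphs}\label{sec:cayley}

This section fixes the notation and recalls some classical properties of $\Gamma$.

\subsection{Background}

Let $T$ be a finite subset of $\Gamma$, not necessarily generating. The graph $X_T$ has vertex set $\Gamma$, and an edge $(x,t)$ from $x$ to $xt$ for every $x\in\Gamma$ and $t\in T$. Whenever we form this graph, and in particular for generating sets, we assume that $T$ contains neither $1$ nor two mutually inverse elements. As $\Gamma$ is torsion-free, $X_T$ is a simple graph of valence $2|T|$.

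For a nonempty finite set $A\subset\Gamma$, we put
$$E_t(A)=\{x\in A:\ xt\in A\},\qquad e_T(A)=\sum_{t\in T}|E_t(A)|.$$
So $e_T(A)$ is the number of edges of the subgraph induced on $A$. Let $c_T(A)$ be the dimension over $\F$ of the space of cycles of this subgraph. Then
\begin{equation}\label{eq:boundary}
|\partial_TA|=2|T|\,|A|-2e_T(A),
\end{equation}
\begin{equation}\label{eq:euler}
e_T(A)\leq |A|-1+c_T(A),
\end{equation}
with equality in \eqref{eq:euler} when the subgraph is connected. We write $\partial_tA$ for $\partial_{\{t\}}A$.

A family of elements of $\Gamma$ is {\bf free} if it is a basis of a free subgroup. If $T$ is free, then $X_T$ is a forest, and hence
\begin{equation}\label{eq:free}
|\partial_TA|\geq(2|T|-2)|A|.
\end{equation}

For $t\neq1$, a {\bf $t$-line} is a coset $x\langle t\rangle$. The number of $t$-lines which meet a finite set $M$ is denoted by $\ell_t(M)$.

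\begin{lem}\label{lem:forest}
Let $t_1,\dots,t_m$ be a free family, with $m\geq1$, and let $M\subset\Gamma$ be finite and nonempty. Then
$$\ell_{t_1}(M)+\dots+\ell_{t_m}(M)\geq(m-1)|M|+1.$$
\end{lem}

\begin{proof}
Form a bipartite graph whose vertices are the points of $M$ and the $t_i$-lines which meet $M$, for $1\leq i\leq m$. Each point is joined to the $m$ lines through it. Along a cycle of this graph, two consecutive lines are distinct and share a point, so they correspond to different indices $i$. A cycle would therefore give a nontrivial relation between the $t_i$. So the graph is a forest, and its number $m|M|$ of edges is at most $|M|+\sum_i\ell_{t_i}(M)-1$.
\end{proof}

\subsection{Subgroups}

Let $H=H_1(\Gamma;\F)$, a vector space of dimension $k$. The class of $x\in\Gamma$ in $H$ is denoted by $[x]$. The following facts are well known, and a proof is given in the appendix.

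\begin{prop}\label{prop:subgroups}
\begin{enumerate}[(i)]
\item A finitely generated subgroup of $\Gamma$ maps onto $\Z$ if it is nontrivial, and onto $\Z^2$ if it is not cyclic.
\item Two elements of $\Gamma$ which do not generate a cyclic group form a free family.
\item Suppose that $[t_1],\dots,[t_m]$ are linearly independent in $H$. Then either the family $t_1,\dots,t_m$ is free, or $m=k$ and it generates $\Gamma$.
\end{enumerate}
\end{prop}

\subsection{The $2$-complex defined by a generating set}\label{sec:complex}

The {\bf standard generators} $y_1,\dots,y_k$ of $\Gamma$ are subject to the single relator
$$w_0=[y_1,y_2]\cdots[y_{k-1},y_k]\qquad\text{or}\qquad w_0=y_1^2\cdots y_k^2,$$
according to whether $\Sigma$ is orientable or not. Here $[x,y]=xyx^{-1}y^{-1}$. We use the uniqueness of minimal generating sets up to Nielsen equivalence. It is due to Zieschang, apart from one exceptional surface, and to Louder in general.

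\begin{thm}[\cite{Zie,Lou}]\label{thm:nielsen}
Let $S$ be a generating set of $\Gamma$ with $k$ elements, and let $F$ be the free group on $S$. Then $F$ has a basis which the natural map $F\to\Gamma$ sends to the standard generators.
\end{thm}

Write $w_0$ in this basis, express the result as a word in $S$, and reduce it cyclically. We obtain a word $w$ with $\Gamma=\langle S\mid w\rangle$, which we call the {\bf relator} of $S$. The $2$-complex obtained from $X_S$ by gluing a disc along the loop reading $w$ from each vertex is simply connected. These loops are embedded, by a theorem of Weinbaum:

\begin{thm}[\cite{Wei}]\label{thm:weinbaum}
If $w$ is a cyclically reduced word, no proper nonempty subword of $w$ is trivial in the group $\langle S\mid w\rangle$.
\end{thm}

\begin{defn}\label{def:geometric}
A generating set $S$ is {\bf geometric} if $|S|=k$ and $\Gamma=\langle S\mid w\rangle$ for a word $w$ in which every element of $S$ occurs exactly twice, each time with exponent $\pm1$.
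\end{defn}

The next lemma is also proved in the appendix.

\begin{lem}\label{lem:geometric}
If $S$ is geometric, then $X_S$ is the $1$-skeleton of the regular tiling of $\Hyp^2$ by $2k$-gons of angle $\pi/k$. In particular $I_S=I_0$.
\end{lem}

\section{Cycles and the group algebra}\label{sec:cycles}

We now translate the cycles of a Cayley graph into algebra, by means of the free differential calculus of Fox \cite{Fox}.

\subsection{The group algebra}

Let $R=\F[\Gamma]$. The {\bf support} of $f\in R$ is denoted by $\supp f$, and its elements are the {\bf terms} of $f$. For a finite set $M\subset\Gamma$, the subspace of $R$ spanned by $M$ is denoted by $\F^M$. By Proposition~\ref{prop:subgroups}(i), every nontrivial finitely generated subgroup of $\Gamma$ maps onto $\Z$. By Higman's theorem \cite{Hig}, this implies that $R$ has no zero divisors.

We define linear maps $\varepsilon:R\to\F$ and $\theta:R\to H$ by $\varepsilon(x)=1$ and $\theta(x)=[x]$ for $x\in\Gamma$. They satisfy
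\begin{equation}\label{eq:theta}
\varepsilon(fg)=\varepsilon(f)\varepsilon(g),\qquad\theta(fg)=\varepsilon(g)\theta(f)+\varepsilon(f)\theta(g).
\end{equation}

\subsection{Derivatives of the relator}\label{sec:fox}

Let $S$ be a generating set with $k$ elements, and let $w$ be its relator. We identify the $1$-chains of $X_S$ over $\F$ with $R^S$: the edge $(x,s)$ is the element $x$ placed in the coordinate $s$. The loop reading $w$ from the vertex $1$ is then a chain $(f_s)_{s\in S}$, where $f_s$ is the image in $R$ of the Fox derivative $\partial w/\partial s$. Let $n_s$ be the number of occurrences of $s^{\pm1}$ in $w$.

\begin{lem}\label{lem:fox}
\begin{enumerate}[(i)]
\item The element $f_s$ has exactly $n_s$ terms.
\item We have $\varepsilon(f_s)=0$ for all $s$, and the $\theta(f_s)$, $s\in S$, form a basis of $H$. In particular, every $n_s$ is even and at least $2$.
\item The map $\xi\mapsto(\xi f_s)_{s\in S}$ is a linear bijection from $R$ onto the space of cycles of $X_S$.
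\end{enumerate}
\end{lem}

\begin{proof}
(i) By Theorem~\ref{thm:weinbaum}, the loop reading $w$ is embedded. So it crosses $n_s$ distinct edges labelled $s$.

(ii) Let $g_i\in R$ be the derivative of $w_0$ with respect to $y_i$. It is the sum of two elements of $\Gamma$, so $\varepsilon(g_i)=0$. If $\Sigma$ is orientable, then $\theta(g_{2i-1})=[y_{2i}]$ and $\theta(g_{2i})=[y_{2i-1}]$. If it is not, then $\theta(g_i)=[y_i]$. In both cases the $\theta(g_i)$ form a basis of $H$.

Let $\tilde y_1,\dots,\tilde y_k$ be the basis of $F$ given by Theorem~\ref{thm:nielsen}. The word $w$ is conjugate in $F$ to $w_0(\tilde y_1,\dots,\tilde y_k)$. By the chain rule, there is $u\in\Gamma$ such that
$$f_s=u\sum_{i=1}^k g_i\,\frac{\partial\tilde y_i}{\partial s}\qquad\text{for all } s\in S.$$
Now \eqref{eq:theta} gives $\varepsilon(f_s)=0$ and $\theta(f_s)=\sum_i\varepsilon(\partial\tilde y_i/\partial s)\,\theta(g_i)$. The coefficients $\varepsilon(\partial\tilde y_i/\partial s)$ are the exponent sums of the $\tilde y_i$ modulo $2$. They form the matrix of a change of basis of $H_1(F;\F)$, which is invertible.

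(iii) The $2$-complex of Section~\ref{sec:complex} is simply connected, so the translates of the loop span the space of cycles. The map is injective because $f_s\neq0$ and $R$ has no zero divisors.
\end{proof}

\begin{example}\label{ex:genus2}
Take $\Gamma=\langle a,b,c,d\mid[a,b][c,d]\rangle$, and replace $a$ by $x=ac$. The relator of $\{x,b,c,d\}$ is
$$w=x\,c^{-1}\,b\,c\,x^{-1}\,b^{-1}\,c\,d\,c^{-1}\,d^{-1}.$$
Here $n_c=4$ and $f_c=a+ab+[a,b]+d$.
\end{example}

\section{Supports of left ideals}\label{sec:supports}

For $f\in R$ and a finite set $M\subset\Gamma$, we put
$$d(M,f)=\dim\big(Rf\cap\F^M\big).$$
The purpose of this section is to bound $d(M,f)$ in terms of $|M|$. The answer depends on the shape of the support of $f$.

\subsection{Straight and bent elements}

\begin{defn}
Let $f\in R$ have at least two terms, and let $K(f)$ be the subgroup generated by the elements $b^{-1}b'$ with $b,b'\in\supp f$. We say that $f$ is {\bf straight} if $K(f)$ is cyclic, and {\bf bent} otherwise.
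\end{defn}

For instance, an element with two terms is straight. The element $f_c$ of Example~\ref{ex:genus2} is bent, since $K(f_c)$ contains $b$ and $a^{-1}d$.

Let $b$ be a term of $f$. Then $b^{-1}f$ is supported in $K(f)$, and it generates the same left ideal as $f$. So $Rf$ is the direct sum of its intersections with the subspaces spanned by the cosets $xK(f)$. This gives
\begin{equation}\label{eq:cosets}
d(M,f)=\sum_{xK(f)}d\big(M\cap xK(f),f\big).
\end{equation}
We also have $d(xM,f)=d(M,f)$ for all $x\in\Gamma$.

If $f$ is straight and $t$ generates $K(f)$, there is a Laurent polynomial $q$, with at least two terms, such that
\begin{equation}\label{eq:straight}
f=b\,q(t)=q(btb^{-1})\,b.
\end{equation}

\begin{lem}\label{lem:straight}
If $f$ is straight and $t$ generates $K(f)$, then $d(M,f)\leq|M|-\ell_t(M)$.
\end{lem}

\begin{proof}
A nonzero multiple of $q$ in $\F[t,t^{-1}]$ has at least two terms. So $Rf=Rq(t)$ contains no element of $\Gamma$. Hence $d(M\cap L,f)\leq|M\cap L|-1$ for every $t$-line $L$ which meets $M$. We conclude by \eqref{eq:cosets}.
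\end{proof}

\subsection{Top parts}

Let $K$ be a subgroup of $\Gamma$ and let $\varphi:K\to\Z$ be a homomorphism. The {\bf top part} $f_\varphi$ of a nonzero element $f\in\F[K]$ is the sum of the terms of $f$ at which $\varphi$ is largest. Since $R$ has no zero divisors, $(\xi f)_\varphi=\xi_\varphi f_\varphi$ for all nonzero $\xi,f\in\F[K]$.

\begin{lem}\label{lem:top}
Let $f\in\F[K]$ be nonzero and let $M\subset K$ be finite. Then $d(M,f)\leq d(M,f_\varphi)$.
\end{lem}

\begin{proof}
Let $V=Rf\cap\F^M$. As $f$ and $M$ lie in $\F[K]$, every element of $V$ is of the form $\xi f$ with $\xi\in\F[K]$. Let $V_j$ be the subspace of $V$ formed by the elements supported in $\{\varphi\leq j\}$, and let $M_j=M\cap\varphi^{-1}(j)$.

Restriction to $M_j$ defines a linear map on $V_j$ with kernel $V_{j-1}$. It sends an element $\xi f\in V_j\smallsetminus V_{j-1}$ to its top part $\xi_\varphi f_\varphi$. Therefore
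$$\dim V_j/V_{j-1}\leq d(M_j,f_\varphi).$$
The sets $M_j$ are disjoint, so the sum over $j$ of the right-hand sides is at most $d(M,f_\varphi)$.
\end{proof}

\subsection{The inequality for bent elements}

\begin{prop}\label{prop:bent}
If $f$ is bent, then $|M|\geq2\,d(M,f)$ for every finite set $M\subset\Gamma$.
\end{prop}

\begin{proof}
We argue by induction on the number of terms of $f$. After multiplying $f$ on the left by an element of $\Gamma$, we may assume that $1\in\supp f$. Then $K=K(f)$ is generated by $\supp f$. By \eqref{eq:cosets} and translation invariance, we may assume that $M$ is a nonempty subset of $K$.

Let $\pi:K\to\Z^2$ be a surjective homomorphism, given by Proposition~\ref{prop:subgroups}(i). The set $\pi(\supp f)$ contains $0$ and generates $\Z^2$. Its convex hull is thus a polygon with nonempty interior. Choose two sides $\sigma_1,\sigma_2$ of this polygon which are not parallel. For $i=1,2$, choose a linear form with integer coefficients whose maximum on the polygon is attained exactly on $\sigma_i$, and let $\varphi_i:K\to\Z$ be its composition with $\pi$.

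The top part $f_i=f_{\varphi_i}$ is the sum of the terms of $f$ which $\pi$ sends into $\sigma_i$. It has at least two terms, and fewer terms than $f$. By Lemma~\ref{lem:top},
$$d(M,f)\leq d(M,f_i)\qquad(i=1,2).$$
If $f_1$ or $f_2$ is bent, the induction hypothesis concludes.

Otherwise, let $t_i\in K$ be a generator of $K(f_i)$. The vector $\pi(t_i)$ is nonzero and parallel to $\sigma_i$. So $t_1$ and $t_2$ do not generate a cyclic group, and they form a free family by Proposition~\ref{prop:subgroups}(ii). Lemma~\ref{lem:straight} and Lemma~\ref{lem:forest} now give
$$2\,d(M,f)\leq2|M|-\ell_{t_1}(M)-\ell_{t_2}(M)\leq|M|.\qedhere$$
\end{proof}

\begin{rem}
The factor $2$ cannot be improved. Let $t,u$ be a free family and let $f=(1+t)(1+u)$. The set $M=\{t^i,\,t^iu:\ 0\leq i<n\}$ has $2n$ elements. It supports the $n-1$ independent multiples $t^if$, $0\leq i\leq n-2$.
\end{rem}

\section{Comparison with the regular tiling}\label{sec:profile}

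The goal of this section is the following theorem.

\begin{thm}\label{thm:profile}
For every finite generating set $S$ of $\Gamma$ and every $n\geq1$, we have $I_S(n)\geq I_0(n)$.
\end{thm}

The main step is a lower bound on the number of edges needed to carry a given number of cycles, when $S$ has $k$ elements and is not geometric.

\subsection{Edges and cycles}

In this subsection, $S$ is a generating set with $k$ elements, and $f_s,n_s$ are as in Section~\ref{sec:fox}. We fix a finite set $A\subset\Gamma$ such that $c=c_S(A)\geq1$, and we write $E_s$ for $E_s(A)$. Let
$$Z=\{\xi\in R:\ \xi f_s\in\F^{E_s}\text{ for all }s\in S\}.$$
By Lemma~\ref{lem:fox}(iii), $Z$ is isomorphic to the space of cycles of the subgraph induced on $A$. So $\dim Z=c$. Let $P$ be the union of the supports of the elements of $Z$, and let $p=|P|$. The set $P$ is finite, and $p\geq c$ since $Z\subset\F^P$.

The subspace $Zf_s$ has dimension $c$ and lies in $Rf_s\cap\F^{E_s}$. So Proposition~\ref{prop:bent} gives
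\begin{equation}\label{eq:bent}
|E_s|\geq2c\qquad\text{if $f_s$ is bent.}
\end{equation}

If $f_s$ is straight, we use the second form in \eqref{eq:straight} to write $f_s=q_s(t_s)\,a_s$. Here $a_s,t_s\in\Gamma$, $t_s\neq1$, and $q_s$ is a Laurent polynomial with $n_s$ terms. We put $\ell_s=\ell_{t_s}(P)$.

\begin{lem}\label{lem:independent}
If $f_s$ is straight, then $[t_s]=\theta(f_s)$. Consequently, any family formed by fewer than $k$ of the elements $t_s$ is free.
\end{lem}

\begin{proof}
Since $n_s$ is even, $\theta(f_s)=\theta(q_s(t_s))$, which is a multiple of $[t_s]$. It is nonzero by Lemma~\ref{lem:fox}(ii), so it equals $[t_s]$. By the same lemma the classes $[t_s]$ are linearly independent, and Proposition~\ref{prop:subgroups}(iii) applies.
\end{proof}

\begin{lem}\label{lem:count}
Suppose that $f_s$ is straight. Then
\begin{enumerate}[(i)]
\item $|E_s|\geq c+\ell_s$;
\item if $n_s\geq4$, we also have $|E_s|\geq3c+3\ell_s-2p$.
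\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be one of the $\ell_s$ $t_s$-lines which meet $P$. For $\xi\in R$, let $\xi_L$ be the restriction of $\xi$ to $L$, and let $Z_L=\{\xi_L:\ \xi\in Z\}$. We put
$$d_L=\dim Z_L,\qquad p_L=|P\cap L|,\qquad m_L=|E_s\cap La_s|.$$
We have $1\leq d_L\leq p_L$. An element of $Z$ is determined by its restrictions, and the sets $La_s$ are pairwise disjoint. Hence
\begin{equation}\label{eq:sums}
\sum_Ld_L\geq c,\qquad\sum_Lp_L=p,\qquad\sum_Lm_L\leq|E_s|.
\end{equation}

The restriction of $\xi f_s$ to $La_s$ is $\xi_Lf_s$. So $Z_Lf_s$ is a subspace of $\F^{E_s\cap La_s}$ of dimension $d_L$. It is a proper subspace, because $\varepsilon$ vanishes on it. Thus $m_L\geq d_L+1$, and summing over $L$ proves (i).

Assume now that $n_s\geq4$. We claim that
$$m_L\geq d_L+3-2(p_L-d_L).$$
If $d_L<p_L$, this follows from $m_L\geq d_L+1$. If $d_L=p_L$, then $Z_L$ contains every point of $P\cap L$. So $E_s\cap La_s$ contains the product set $(P\cap L)\cdot\supp f_s$. This set is a copy of the sum of two subsets of $\Z$ with $p_L$ and $n_s$ elements. It has at least $p_L+n_s-1\geq d_L+3$ elements, which proves the claim. Summing over $L$ and using \eqref{eq:sums} proves (ii).
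\end{proof}

\begin{prop}\label{prop:edges}
Suppose that $S$ has $k$ elements and is not geometric. If $c=c_S(A)\geq1$, then
$$e_S(A)\geq(2k-1)c+1\qquad\text{and}\qquad|A|\geq(2k-2)c+2.$$
\end{prop}

\begin{proof}
The second inequality follows from the first and from \eqref{eq:euler}. To prove the first, let $m$ be the number of generators $s$ for which $f_s$ is straight.

\smallskip
\underline{Case $m<k$.}
If $m=0$, then $e_S(A)\geq2kc$ by \eqref{eq:bent}, which is enough. If $m\geq1$, the elements $t_s$ form a free family by Lemma~\ref{lem:independent}. By Lemma~\ref{lem:count}(i) and Lemma~\ref{lem:forest},
$$\sum_{f_s\text{ straight}}|E_s|\geq mc+(m-1)p+1\geq(2m-1)c+1.$$
By \eqref{eq:bent}, the other generators contribute at least $2(k-m)c$. The total is at least $(2k-1)c+1$.

\smallskip
\underline{Case $m=k$.}
As $S$ is not geometric, Lemma~\ref{lem:fox}(ii) provides $r\in S$ with $n_r\geq4$. Let $\Lambda=\sum_{s\neq r}\ell_s$. For each $j\in S\smallsetminus\{r\}$, the $k-1$ elements $t_s$ with $s\neq j$ form a free family. So Lemma~\ref{lem:forest} gives
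$$\Lambda-\ell_j+\ell_r\geq(k-2)p.$$
Adding these $k-1$ inequalities, we get $(k-2)\Lambda+(k-1)\ell_r\geq(k-1)(k-2)p$. Since $\frac{k-1}{k-2}\leq2$, it follows that
\begin{equation}\label{eq:Lambda}
\Lambda+2\ell_r\geq(k-1)p.
\end{equation}
We apply Lemma~\ref{lem:count}(ii) to $r$, and Lemma~\ref{lem:count}(i) to the other generators:
$$
\begin{array}{rcll}
e_S(A)&\geq&(k-1)c+\Lambda+3c+3\ell_r-2p&\\[2pt]
&\geq&(k+2)c+(k-3)p+\ell_r&\text{by \eqref{eq:Lambda}}\\[2pt]
&\geq&(2k-1)c+1&\text{since $k\geq3$, $p\geq c$ and $\ell_r\geq1$.}
\end{array}
$$
This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:profile}}

For $n\geq2$, we put
$$\mu(n)=\Big\lfloor\frac{n-2}{2k-2}\Big\rfloor,\qquad J(n)=(2k-2)n+2-2\mu(n).$$
We also put $\mu(1)=0$ and $J(1)=2k$. By \eqref{eq:boundary} and \eqref{eq:euler}, $J(n)$ is the size of the boundary of a connected set of $n$ vertices carrying $\mu(n)$ independent cycles, in a graph of valence $2k$.

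\begin{lem}\label{lem:chain}
For every $n\geq1$, we have $I_0(n)\leq J(n)$.
\end{lem}

\begin{proof}
If $\mu(n)\geq1$, choose $\mu(n)$ distinct tiles of the regular tiling, each one after the first sharing an edge with an earlier one. Their vertices form a connected set with at most $(2k-2)\mu(n)+2\leq n$ elements, and their boundaries are independent cycles. If $\mu(n)=0$, start from a single vertex instead. In both cases, add adjacent vertices one at a time until there are $n$ of them. The resulting set is connected and carries at least $\mu(n)$ independent cycles. So its boundary has at most $J(n)$ edges.
\end{proof}

\begin{lem}\label{lem:basis}
Let $T\subset\Gamma$ be a set of $k$ elements whose classes form a basis of $H$. Then either $T$ is a geometric generating set, or $|\partial_TA|\geq J(|A|)$ for every nonempty finite set $A$. In both cases, $|\partial_TA|\geq I_0(|A|)$.
\end{lem}

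\begin{proof}
By Proposition~\ref{prop:subgroups}(iii), $T$ is free or generates $\Gamma$. If $T$ is free, then $c_T(A)=0$. If $T$ generates $\Gamma$ and is not geometric, then $c_T(A)\leq\mu(|A|)$ by Proposition~\ref{prop:edges}. In either situation, \eqref{eq:boundary} and \eqref{eq:euler} give $|\partial_TA|\geq J(|A|)$. The last assertion follows from Lemma~\ref{lem:chain} and Lemma~\ref{lem:geometric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
The classes of the elements of $S$ span $H$. So $S$ has a subset $T$ of $k$ elements whose classes form a basis of $H$. For every nonempty finite set $A$, Lemma~\ref{lem:basis} gives $|\partial_SA|\geq|\partial_TA|\geq I_0(|A|)$.
\end{proof}

\section{Uniform constants}\label{sec:constants}

Throughout this section, we write
$$h_0=2\sqrt{k(k-2)}=2k-2-2\delta,\qquad\text{where}\quad\delta=\frac{1}{k-1+\sqrt{k(k-2)}}<\frac1{2k-3}\leq\frac13.$$
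Let $S$ be a finite generating set. As above, we choose a subset $T\subset S$ of $k$ elements whose classes form a basis of $H$. By Lemma~\ref{lem:basis}, Proposition~\ref{prop:tiling} and \eqref{eq:boundary}, every finite set $A$ satisfies
\begin{equation}\label{eq:density}
|\partial_TA|\geq h_0|A|\qquad\text{and}\qquad e_T(A)\leq(1+\delta)|A|.
\end{equation}

\subsection{The isoperimetric constant}

\begin{thm}\label{thm:constant}
We have $h(\Gamma)=2\sqrt{k(k-2)}$, and this value is realized exactly by the geometric generating sets. Every other finite generating set $S$ satisfies
$$h(S)\geq 2k-2-\frac{1}{k-1}>h(\Gamma).$$
\end{thm}

\begin{proof}
A geometric generating set has constant $h_0$, by Lemma~\ref{lem:geometric} and Proposition~\ref{prop:tiling}. Let $h_1=2k-2-\frac1{k-1}$. We have $h_1^2=h_0^2+(k-1)^{-2}$, so $h_1>h_0$. It remains to prove that $h(S)\geq h_1$ when $S$ is not geometric.

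\smallskip
\underline{Case $S=T$.}
For all $n$ we have $2\mu(n)\leq n/(k-1)$, and so $J(n)\geq h_1n$. Lemma~\ref{lem:basis} concludes.

\smallskip
\underline{Case $S\neq T$.}
Fix $s\in S\smallsetminus T$ and a nonempty finite set $A$, and let $\eta=|\partial_sA|/|A|$. By \eqref{eq:density},
\begin{equation}\label{eq:first}
|\partial_SA|\geq(h_0+\eta)|A|.
\end{equation}
There is at most one $t\in T$ such that $\langle s,t\rangle$ is cyclic. Indeed, two such elements would have a common nontrivial power, whereas they form a free family by Proposition~\ref{prop:subgroups}(iii). For each other $t\in T$, the pair $s,t$ is free by Proposition~\ref{prop:subgroups}(ii). Then \eqref{eq:free} gives $|\partial_tA|\geq(2-\eta)|A|$. As $\eta\leq2$, we obtain
\begin{equation}\label{eq:second}
|\partial_SA|\geq\big((k-1)(2-\eta)+\eta\big)|A|=\big(2k-2-(k-2)\eta\big)|A|.
\end{equation}
We add $k-2$ times \eqref{eq:first} to \eqref{eq:second}, and we divide by $(k-1)|A|$:
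$$\frac{|\partial_SA|}{|A|}\geq2k-2-\frac{2\delta(k-2)}{k-1}.$$
Since $2\delta(k-2)<1$, the right-hand side is larger than $h_1$.
\end{proof}

\subsection{The F\o lner constant}\label{sec:folner}

The {\bf inner boundary} $\partial^{\rm in}_SA$ of a finite set $A$ is the set of points of $A$ which have a neighbour outside $A$ in $X_S$. Following \cite{ABL}, we put
$$\Fol(S)=\inf_A\frac{|\partial^{\rm in}_SA|}{|A|},\qquad\Fol(\Gamma)=\inf_S\Fol(S),$$
where $A$ ranges over the nonempty finite subsets of $\Gamma$. Let $N_T(A)$ be the set of points outside $A$ which have a neighbour in $A$ in the graph $X_T$.

\begin{lem}\label{lem:vertex}
For every finite set $A$, we have $|N_T(A)|\geq h_0|A|$.
\end{lem}

\begin{proof}
For $y\in N_T(A)$, let $\nu(y)\geq1$ be the number of edges of $X_T$ which join $y$ to $A$. We put
$$D=\{y\in N_T(A):\ \nu(y)\geq2\},\qquad\tau=\sum_{y\in D}(\nu(y)-1),\qquad u=(1+\delta)|A|-e_T(A).$$
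Then $\tau\geq|D|$, and $u\geq0$ by \eqref{eq:density}. Applying \eqref{eq:density} to $A\cup D$ gives
$$e_T(A)+|D|+\tau\leq e_T(A\cup D)\leq(1+\delta)(|A|+|D|).$$
Hence $\tau\leq u+\delta|D|\leq u+\delta\tau$. As $\delta<1/2$, we get $\tau\leq2u$. Finally, \eqref{eq:boundary} gives $|\partial_TA|=h_0|A|+2u$, so that
$$|N_T(A)|=|\partial_TA|-\tau\geq h_0|A|.\qedhere$$
\end{proof}

\begin{thm}\label{thm:folner}
We have $\displaystyle\Fol(\Gamma)=\frac{2\sqrt{k(k-2)}}{1+2\sqrt{k(k-2)}}$, and this value is realized by the geometric generating sets.
\end{thm}

\begin{proof}
Let $A$ be a nonempty finite set, and let $A'=A\smallsetminus\partial^{\rm in}_SA$. The disjoint sets $A'$ and $N_T(A')$ are both contained in $A$. By Lemma~\ref{lem:vertex}, $|A|\geq(1+h_0)|A'|$. This shows that $\Fol(S)\geq h_0/(1+h_0)$ for every $S$.

Suppose now that $S$ is geometric, and let $B=A\cup N_S(A)$. Then $\partial_S^{\rm in}B\subset N_S(A)$ and $|N_S(A)|\leq|\partial_SA|$. Therefore
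$$\frac{|\partial^{\rm in}_SB|}{|B|}\leq\frac{|N_S(A)|}{|A|+|N_S(A)|}\leq\frac{|\partial_SA|}{|A|+|\partial_SA|}.$$
By Proposition~\ref{prop:tiling}, the infimum over $A$ of the right-hand side is $h_0/(1+h_0)$.
\end{proof}

\section{Appendix}

We prove here the two standard statements of Section~\ref{sec:cayley}.

\begin{proof}[Proof of Proposition~\ref{prop:subgroups}]
A subgroup $K$ of $\Gamma$ is the fundamental group of a covering of $\Sigma$. If its index is infinite, the covering is an open surface and $K$ is free. If its index is $n<\infty$, the covering is a closed surface of Euler characteristic $n(2-k)$. Then $H_1(K;\F)$ has dimension $2+n(k-2)$, and $H_1(K;\Z)$ has rank at least $1+n(k-2)\geq2$. Assertion (i) follows.

Since $2+n(k-2)>k$ for $n\geq2$, every proper subgroup generated by at most $k$ elements is free. Recall also that $m$ elements which generate a free group of rank at least $m$ form a basis of it.

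A subgroup generated by two elements is proper because $k\geq3$. So it is free, and its rank is $2$ unless it is cyclic. This proves (ii).

For (iii), note that $m\leq k$, and let $K=\langle t_1,\dots,t_m\rangle$. If $K=\Gamma$, then $m=k$. Otherwise $K$ is free. It maps onto $\F^m$, so its rank is at least $m$, and the family is free.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geometric}]
Gluing the sides of a $2k$-gon as prescribed by $w$ gives a closed surface $\Sigma'$, in which the corners form $v\geq1$ points. The presentation complex of $\langle S\mid w\rangle$ is obtained by identifying these points. So $\Gamma$ is the free product of $\pi_1(\Sigma')$ and a free group of rank $v-1$. The group $\Gamma$ has one end, so it is neither free nor a nontrivial free product. Hence $v=1$.

We now give the polygon the shape of the regular hyperbolic $2k$-gon of angle $\pi/k$. The angles at the unique vertex add up to $2\pi$, so $\Sigma'$ becomes a hyperbolic surface. Its universal cover is $\Hyp^2$, tiled by copies of the polygon, and the $1$-skeleton of this tiling is $X_S$.
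\end{proof}

\end{document}
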